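\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[The Banach--Stone problem for polynomials]{The Banach--Stone problem for spaces of homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
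We study what the isometry class of a space of homogeneous polynomials says about the underlying complex Banach space. For degrees at least two, we prove that every surjective isometry between spaces of approximable polynomials is induced by an isometry between the duals. Boyd and Lassalle obtained this for real spaces, and for complex spaces under an additional geometric condition. We also describe the isometries between spaces of integral polynomials on Asplund spaces. We then turn to the space of all continuous polynomials. Here isometries are composition operators for reflexive spaces with the approximation property, but the Banach--Stone theorem fails in general: for each $n\ge2$ we construct two separable spaces whose spaces of $n$-homogeneous polynomials are isometric and whose duals are not.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Banach and Stone \cite{Ban,Sto} recovers a compact space from the isometry class of its space of continuous functions. The proof by Arens and Kelley \cite{AK}, which finds the points of the compact space among the extreme points of the dual ball, became the model for many results of this kind. For polynomials on Banach spaces, the relation between the function space and its domain was first examined in the opposite direction. Following a question of D\'iaz and Dineen \cite{DD}, it was shown in \cite{CCG,LZ} that the dual of a Banach space determines several of its spaces of polynomials and, under a regularity assumption, the space of all of them. Hence the dual is the most that a Banach--Stone theorem for polynomials can recover in general.

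For a Banach space $E$, let $\PP({}^nE)$ be the space of continuous $n$-homogeneous polynomials with the supremum norm over the unit ball. The \emph{approximable} polynomials form the closed subspace $\PP_A({}^nE)$ spanned by the powers $a^n$ with $a\in E'$. A surjective isometry $S:E'\to F'$ \emph{induces} an isometry of $\PP_A({}^nE)$ onto $\PP_A({}^nF)$, which sends $a^n$ to $(Sa)^n$. The Banach--Stone problem asks whether all surjective isometries arise in this way. For the larger space $\PP({}^nE)$, it asks first of all whether this space determines $E'$ isometrically.

The problem was taken up by Boyd and Lassalle \cite{BL05}. They solved it for approximable polynomials on real spaces, obtained the complex analogue under an additional geometric condition, and also studied integral polynomials and $\PP({}^nE)$. The difference between the two fields lies in the extreme points. In the real case, the $n$-th power of every norm-one functional is an extreme point of the ball of integral polynomials \cite{BR,DGG}. In the complex case, Dineen \cite{Din03} showed that only powers of complex extreme points can be extreme. These points may form a thin part of the sphere: in $\ell_\infty$ they are the unimodular sequences. Thus the adjoint of an isometry is not known beforehand to preserve all powers, and the description of power-preserving operators \cite{BL08} does not apply directly. Our aim is to settle the problem for arbitrary complex Banach spaces. The answer is positive for $\PP_A({}^nE)$ and negative for $\PP({}^nE)$.

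Section 2 fixes the terminology and provides two tools: the converse of Dineen's inclusion, and an algebraic criterion for an operator to be induced. In Section 3 we prove the Banach--Stone theorem for approximable polynomials, with no geometric hypothesis (Theorem \ref{thm:approx}). The same proof covers weakly continuous polynomials and shows that the degree is an isometric invariant. Integral polynomials on Asplund spaces are treated in Theorem \ref{thm:integral}. Section 4 concerns $\PP({}^nE)$. We obtain a positive answer for dual spaces with the Radon--Nikod\'ym and approximation properties (Theorem \ref{thm:full}), and then construct the counterexample for general spaces (Theorem \ref{thm:counter}).

\section{Preliminaries and general results}

All Banach spaces on which polynomials are defined are complex and have dimension at least two, and all isometries are linear. We write $B_X$ for the closed unit ball of $X$, $\T$ for the unit circle and $\aco$ for the absolutely convex hull. The symbol $\cong$ means isometric isomorphism.

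\subsection*{\textsc{Polynomials}}
The symmetric $n$-linear form $\check P$ associated with $P\in\PP({}^nX)$ satisfies the polarization inequality $\|\check P\|\le e^n\|P\|$. Evaluation at $x$ is denoted by $\delta_x$. Polynomials on a vector space form an integral domain, so two polynomials with the same $n$-th power differ by a factor which is an $n$-th root of unity.

Let $\PP_w({}^nE)$ consist of the $n$-homogeneous polynomials which are weakly continuous on $B_E$. For a Banach space $G$, let $\PP_{w^*}({}^nG')$ consist of those on $G'$ which are $w^*$-continuous on $B_{G'}$. We regard each $g\in G$ as a function on $G'$. The closed span of the powers $g^n$ in $\PP_{w^*}({}^nG')$ is the symmetric injective tensor product $\widehat\otimes^n_{\varepsilon,s}G$. By \cite{AHV}, the Aron--Berner extension $P\mapsto\widetilde P$ \cite{AB} gives isometric identifications
\begin{equation}\label{eq:ident}
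\PP_A({}^nE)=\widehat\otimes^n_{\varepsilon,s}E',\qquad \PP_w({}^nE)=\PP_{w^*}({}^nE'').
\end{equation}

The dual of $\widehat\otimes^n_{\varepsilon,s}G$ is the space $\PP_I({}^nG)$ of \emph{integral} polynomials, and under this duality $\delta_\varphi$ corresponds to $\varphi^n$. If $G$ is Asplund, that is, if $G'$ has the Radon--Nikod\'ym property, then $\PP_I({}^nG)$ coincides isometrically with the space $\PP_N({}^nG)$ of nuclear polynomials \cite{BR,CD}. In that case its unit ball is the norm closure of $\aco\{\varphi^n:\varphi\in B_{G'}\}$. General references for these notions are \cite{Din99,Flo}.

\subsection*{\textsc{Extreme points}}
A point $x\in B_X$ is \emph{complex extreme} if the only $y\in X$ with $\|x+\zeta y\|\le1$ for all $|\zeta|\le1$ is $y=0$. For integral polynomials, the necessity part of the next statement is \cite[Prop.~4.1]{Din03}. For the sufficiency we extract information about degrees one and two by multiplying by powers of almost norming functionals, a device also used in \cite[Sect.~3]{CDR}.

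\begin{prop}\label{prop:extreme}
Let $n\ge2$ and let $\A$ be a closed subspace of $\PP_{w^*}({}^nG')$ containing $\widehat\otimes^n_{\varepsilon,s}G$. The extreme points of $B_{\A'}$ are exactly the evaluations at complex extreme points of $B_{G'}$. In particular, the extreme points of the ball of $\PP_I({}^nG)$ are the $n$-th powers of these points.
\end{prop}

\begin{proof}
Let $K=(B_{G'},w^*)$. The set $\{\delta_\varphi:\varphi\in K\}$ is $w^*$-compact, balanced and norming, so $B_{\A'}$ is its $w^*$-closed convex hull. Hence every element of $B_{\A'}$ is represented by a regular probability measure on $K$. By Milman's theorem, every extreme point is an evaluation.

Suppose that $\delta_\varphi$ is extreme and $\varphi+\zeta\eta\in K$ for $|\zeta|\le1$. The functional $\delta_\varphi$ is the average of $\delta_{\varphi+\zeta\eta}$ over the $(n+1)$-th roots of unity $\zeta$, so it equals each of them. For $g\in G$, the polynomial $\zeta\mapsto(\varphi(g)+\zeta\eta(g))^n-\varphi(g)^n$ then has $n+1$ zeros. Therefore $\eta=0$.

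Conversely, let $\varphi$ be complex extreme, so that $\|\varphi\|=1$. It suffices to show that every regular probability measure $\mu$ representing $\delta_\varphi$ is supported on $\{\gamma\varphi:\gamma^n=1\}$. Choose $g_k\in B_G$ with $\varphi(g_k)\to1$. By polarization, $\A$ contains all products of $n$ elements of $G$. Thus $\int g_kg_l^{n-1}\,d\mu\to1$ as $k,l\to\infty$. The integrands have modulus at most one, so $g_kg_l^{n-1}\to1$ in $L_2(\mu)$, and in particular $g_l^n\to1$. The identity
\[
g_k-g_l=g_k(1-g_l^n)+g_l(g_kg_l^{n-1}-1)
\]
shows that $(g_k)$ converges in $L_2(\mu)$ to a Borel function $\omega$ with $\omega^n=1$.

For $g\in G$ put $\widehat g=\overline\omega g-\varphi(g)$. Integrating $gg_k^{n-1}$ and $ghg_k^{n-2}$ and letting $k\to\infty$, we get $\int\overline\omega g\,d\mu=\varphi(g)$ and $\int\overline\omega^2gh\,d\mu=\varphi(g)\varphi(h)$. In other words,
\begin{equation}\label{eq:moments}
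\int\widehat g\,d\mu=0\quad\text{and}\quad\int\widehat g\,\widehat h\,d\mu=0\qquad(g,h\in G).
\end{equation}
Fix $g\in B_G$ and define $\eta\in G'$ by $\eta(h)=\int\overline{\widehat g}\,\widehat h\,d\mu$. For $|\zeta|\le1/4$, the function $1+\zeta\overline{\widehat g}+\overline\zeta\,\widehat g$ is non-negative and has integral one. By \eqref{eq:moments},
\[
\int\big(1+\zeta\overline{\widehat g}+\overline\zeta\,\widehat g\big)\,\overline\omega h\,d\mu=\varphi(h)+\zeta\eta(h)\qquad(h\in G).
\]
Consequently $\|\varphi+\zeta\eta\|\le1$, and so $\eta=0$. In particular $\int|\widehat g|^2d\mu=\eta(g)=0$. The continuous function $g^n$ therefore equals $\varphi(g)^n$ on the support of $\mu$. As $g$ was arbitrary, each $\psi$ in the support satisfies $\psi^n=\varphi^n$.
\end{proof}

\begin{rem}\label{rem:unique}
By Proposition \ref{prop:extreme} and the Krein--Milman theorem, a polynomial in $\PP_{w^*}({}^dG')$, $d\ge2$, which vanishes at all complex extreme points of $B_{G'}$ is zero. What matters below is that this set of points is the same for every degree $d$.
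\end{rem}

\subsection*{\textsc{General results}}
Operators which send powers to powers are studied in \cite{BL08}. We need a criterion whose hypothesis is a polynomial identity, since an identity can be tested on a small set.

\begin{lem}\label{lem:algebra}
Let $n,m\ge2$ and let $\A\subset\PP({}^nX)$ and $\B\subset\PP({}^mY)$ be linear subspaces. Assume that
\[
G=\{a\in X':a^n\in\A\}\quad\text{and}\quad H=\{b\in Y':b^m\in\B\}
\]
are linear spaces of dimension at least two. Let $T:\A\to\B$ be a linear bijection such that
\begin{equation}\label{eq:relation}
\big(T(a^{n-1}c)\big)^n=\big(T(a^n)\big)^{n-1}\,T(c^n)\qquad(a,c\in G),
\end{equation}
and assume that $T^{-1}$ satisfies the same identity with $m$ and $H$ in place of $n$ and $G$. Then $n=m$, and there is a linear bijection $S:G\to H$ with $T(a^n)=(Sa)^n$ for all $a\in G$.
\end{lem}

\begin{proof}
Take linearly independent $a,c\in G$ and put $f_0=T(a^n)$, $f_1=T(a^{n-1}c)$ and $f_2=T(c^n)$. The polynomials $f_0,f_1$ are linearly independent, and so are their restrictions to some finite-dimensional subspace $V_0\subset Y$. On any finite-dimensional $V\supset V_0$, write $f_1/f_0=q/p$, where $p,q$ are coprime homogeneous polynomials. They have the same degree, which is positive. By \eqref{eq:relation}, $q^nf_0=p^nf_2$ on $V$, so $p^n$ divides $f_0|_V$. Hence $m\ge n$, and by symmetry $m=n$.

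It follows that $p$ is linear and that $f_0|_V$ is the $n$-th power of a linear form. Fix $y_0\in V_0$ with $f_0(y_0)=1$. If this form is normalized to take the value $1$ at $y_0$, it is the restriction to $V$ of $b=\check f_0(y_0,\dots,y_0,\cdot)\in Y'$. Since $V$ is arbitrary, $f_0=b^n$, and $b\in H$. So $T$ sends powers to powers, and the same is true of $T^{-1}$.

Fix $a_0\in G\setminus\{0\}$ and $b_0\in H$ with $T(a_0^n)=b_0^n$. Given $c\in G$, write $T(c^n)=b^n$. By \eqref{eq:relation}, $T(a_0^{n-1}c)=b_0^{n-1}\gamma b$ for some $\gamma$ with $\gamma^n=1$. Put $Sc=\gamma b$. This is the only element of $H$ with $T(a_0^{n-1}c)=b_0^{n-1}Sc$, so $S$ is linear. Moreover $T(c^n)=(Sc)^n$. The map $S$ is injective because $T$ is, and onto because $T^{-1}$ sends powers to powers.
\end{proof}

\begin{rem}\label{rem:matched}
Say that $y\in Y$ is \emph{matched} with $x\in X$ if $(TP)(y)=P(x)$ for every $P\in\A$. Both sides of \eqref{eq:relation} take the same value at such a point $y$. Furthermore, once $S$ is known to exist, the linear forms $a\mapsto(Sa)(y)$ and $a\mapsto a(x)$ on $G$ have the same $n$-th power. They therefore differ by an $n$-th root of unity.
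\end{rem}

\section{The case of approximable and integral polynomials}

The main result of this section extends the theorem of Boyd and Lassalle \cite{BL05} to all complex Banach spaces.

\begin{thm}\label{thm:approx}
Let $E,F$ be complex Banach spaces, let $n,m\ge2$ and let $T:\PP_A({}^nE)\to\PP_A({}^mF)$ be a surjective isometry. Then $n=m$, and there is a surjective isometry $S:E'\to F'$ such that
\[
TP=\widetilde P\circ S'|_F\qquad\text{for every }P\in\PP_A({}^nE).
\]
The same holds with $\PP_w$ in place of $\PP_A$.
\end{thm}

In view of \eqref{eq:ident}, this is the case $G=E'$, $H=F'$ of the following proposition, which also describes the isometries between arbitrary symmetric injective tensor products.

\begin{prop}\label{prop:injective}
Let $n,m\ge2$ and consider closed subspaces
\[
\widehat\otimes^n_{\varepsilon,s}G\subset\A\subset\PP_{w^*}({}^nG'),\qquad
\widehat\otimes^m_{\varepsilon,s}H\subset\B\subset\PP_{w^*}({}^mH').
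\]
If $T:\A\to\B$ is a surjective isometry, then $n=m$ and there is a surjective isometry $S:G\to H$ with $TP=P\circ S'$ for all $P\in\A$.
\end{prop}

\begin{proof}
If $a\in G''$ and $a^n\in\A$, then $B_{G'}\cap\ker a$ is $w^*$-closed, so $a\in G$ by the Krein--\v Smulian theorem. The same applies to $\B$. Thus $G$ and $H$ are the spaces that appear in Lemma \ref{lem:algebra}.

The adjoint $T'$ preserves extreme points. By Proposition \ref{prop:extreme}, each complex extreme point $\psi$ of $B_{H'}$ is matched with some $\varphi\in B_{G'}$. The difference between the two sides of \eqref{eq:relation} belongs to $\PP_{w^*}({}^{nm}H')$ and vanishes at every such $\psi$. By Remark \ref{rem:unique}, it is zero. The argument also applies to $T^{-1}$, so Lemma \ref{lem:algebra} gives $n=m$ and a linear bijection $S:G\to H$. It is isometric, since $\|Sg\|^n=\|T(g^n)\|=\|g\|^n$.

For $\psi$ and $\varphi$ as above, Remark \ref{rem:matched} gives $S'\psi=\gamma\varphi$ with $\gamma^n=1$. Hence $TP-P\circ S'$ vanishes at $\psi$ for every $P\in\A$. One more application of Remark \ref{rem:unique} yields $TP=P\circ S'$.
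\end{proof}

\subsection{\textsc{Integral polynomials}}

For the remaining positive results we need a version of Remark \ref{rem:unique} without $w^*$-continuity. We say that $P\in\PP({}^dX)$ \emph{peaks strongly} at a unit vector $y$ if $\dist(x_k,\T y)\to0$ whenever $x_k\in B_X$ and $|P(x_k)|\to\|P\|$. The next lemma is known (see \cite{CLS}), and we include its short proof.

\begin{lem}\label{lem:rnp}
Let $X$ have the Radon--Nikod\'ym property and let $d\ge1$. The strongly peaking polynomials are dense in $\PP({}^dX)$. The points at which they peak are complex extreme points of $B_X$ and form a norming set for $\PP({}^dX)$.
\end{lem}

\begin{proof}
Let $P\ne0$. By Stegall's variational principle \cite{Ste}, there are $\ell\in X'$ of arbitrarily small norm and $y\in B_X$ such that every maximizing sequence for $|P|+\re\ell$ on $B_X$ converges to $y$. By homogeneity, $\|y\|=1$, $\ell(y)\ge0$ and the maximum equals $M=\sup_{B_X}(|P|+|\ell|)$. Choose $a\in B_{X'}$ with $a(y)=1$ and $\gamma\in\T$ with $P(y)=\gamma|P(y)|$, and put $P_1=P+\gamma\ell a^{d-1}$. Then $|P_1|\le|P|+|\ell|$ on $B_X$ and $|P_1(y)|=M$. If $|P_1(x_k)|\to M$, suitable rotations of the $x_k$ form a maximizing sequence for $|P|+\re\ell$. So $P_1$ peaks strongly at $y$. This proves density, which implies the norming property.

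If a polynomial peaks strongly at $y$, the maximum principle shows that any disc $\{y+\zeta z:|\zeta|\le1\}\subset B_X$ lies in $\T y$. This forces $z=0$.
\end{proof}

\begin{thm}\label{thm:integral}
Let $E,F$ be complex Asplund spaces, let $n,m\ge2$ and let $U:\PP_I({}^nE)\to\PP_I({}^mF)$ be a surjective isometry. Then $n=m$, and there is a surjective isometry $R:E'\to F'$ with $U(\varphi^n)=(R\varphi)^n$ for all $\varphi\in E'$.
\end{thm}

\begin{proof}
Associate with $\Lambda\in\PP_I({}^nE)'$ the polynomial $\varphi\mapsto\Lambda(\varphi^n)$. Since $E$ is Asplund, this identifies $\PP_I({}^nE)'$ isometrically with a subspace $\A_E$ of $\PP({}^nE')$. This subspace contains $z^n$ for every $z\in E''$: take a bounded net $(x_\alpha)\subset E$ which is $w^*$-convergent to $z$, and a $w^*$-cluster point of the evaluations at $x_\alpha$. Define $\A_F\subset\PP({}^mF')$ likewise, and let $T=U':\A_F\to\A_E$.

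If $\varphi$ is a complex extreme point of $B_{E'}$, Proposition \ref{prop:extreme} gives $U(\varphi^n)=\psi^m$ for some $\psi\in F'$. This means that $\varphi$ is matched with $\psi$. By Lemma \ref{lem:rnp}, a continuous homogeneous polynomial on $E'$ which vanishes at all such $\varphi$ is zero. Hence $T$, and similarly $T^{-1}$, satisfies the identity in Lemma \ref{lem:algebra}. We obtain $n=m$ and a surjective isometry $S:F''\to E''$ with $T(z^n)=(Sz)^n$.

By Remark \ref{rem:matched}, $S'\varphi=\gamma\psi\in F'$ with $\gamma^n=1$. The complex extreme points span a dense subspace of $E'$, by Lemma \ref{lem:rnp} with $d=1$. So $R=S'|_{E'}$ is an isometry into $F'$. For $P\in\A_F$, the polynomial $TP-P\circ R$ vanishes at all complex extreme points and is therefore zero. That is, $U(\varphi^n)=(R\varphi)^n$ for every $\varphi\in E'$. Finally, $U^{-1}$ also preserves extreme points, so the closed range of $R$ contains all complex extreme points of $B_{F'}$. Thus $R$ is onto.
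\end{proof}

\section{The case of all polynomials}

For $\PP({}^nE)$ the answer depends on the space. We start with the positive result, which applies to all reflexive spaces with the approximation property, and also to $\ell_1$.

\begin{thm}\label{thm:full}
Let $E,F$ be complex dual spaces with the Radon--Nikod\'ym and approximation properties, let $n,m\ge2$ and let $T:\PP({}^nE)\to\PP({}^mF)$ be a surjective isometry. Then $n=m$, and there is a surjective isometry $R:F\to E$ with $TP=P\circ R$ for all $P$.
\end{thm}

\begin{proof}
Let $Z_E$ be the closed span of the evaluations in $\PP({}^nE)'$. This is the symmetric projective tensor product, whose dual is $\PP({}^nE)$. Define $Z_F\subset\PP({}^mF)'$ in the same way. We first show that $T'(Z_F)=Z_E$.

Suppose that $P\in\PP({}^mF)$ peaks strongly at $y$, with $P(y)=\|P\|=1$. For $t>0$ consider the slice of the dual ball defined by $\re\alpha(P)>1-t$. If a convex combination of evaluations $\delta_{y_i}$, $y_i\in B_F$, lies in this slice, then the points with $\re P(y_i)\le1-\sqrt t$ carry total weight at most $\sqrt t$. For the other points, $\|\delta_{y_i}-\delta_y\|$ tends to zero uniformly as $t\to0$. Such combinations are $w^*$-dense in the slice, so the slices shrink to $\delta_y$ in norm. Their images under $T'$ are the slices defined by $T^{-1}P$, and each of these contains an evaluation. Hence $T'\delta_y\in Z_E$. By Lemma \ref{lem:rnp}, these $\delta_y$ span a dense subspace of $Z_F$. So $T'(Z_F)\subset Z_E$, and equality follows by symmetry.

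Write $E=G'$. As $E$ has the approximation property, $\delta_x\mapsto x^n$ defines an isometry of $Z_E$ onto $\PP_N({}^nG)$ \cite{Flo}. As $G$ is Asplund, $\PP_N({}^nG)=\PP_I({}^nG)$. The same holds for $F$. Theorem \ref{thm:integral}, applied to $T'|_{Z_F}$, gives $n=m$ and a surjective isometry $R:F\to E$ with $T'\delta_y=\delta_{Ry}$ for all $y\in F$.
\end{proof}

Our second main result shows that, without hypotheses on the spaces, not even the dual can be recovered.

\begin{thm}\label{thm:counter}
For every $n\ge2$ there is a separable complex Banach space $X$ such that, with $Y=X\oplus_\infty\C$, the spaces $\PP({}^nX)$ and $\PP({}^nY)$ are isometrically isomorphic, while $X'$ and $Y'$ are not.
\end{thm}

The proof occupies the rest of the section. We build $X$ from finite-dimensional pieces, together with a polynomial $Q$ taking values in a space $W$ which is made of tensor powers of $X$ and $Y$. Two operations alternate. The one in Lemma \ref{lem:extend} adds, above a given point of the ball, new points at which $Q$ takes a prescribed value. In the limit this makes the dual of $W$ an $\ell_1$-summand of both $\PP({}^nX)$ and $\PP({}^nY)$, and a decomposition argument identifies the two spaces. The one in Lemma \ref{lem:enlarge} enlarges the ball so that $X'$ has no one-dimensional $\ell_1$-summand. We begin by listing the inequalities that both operations must preserve.

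\begin{notation}
Fix $n\ge2$, put $\kappa=1/(4n)$ and $\tau=\kappa/2$, and choose $\lambda>1$ with $2(\lambda^n-1)\le\tau$. For a vector space $V$, let $\Sym V$ be the span of the tensors $x^n=x\otimes\dots\otimes x$. Its linear functionals are the $n$-homogeneous polynomials on $V$, through $\langle P,x^n\rangle=P(x)$. For $B\subset V$ we write
\[
B^{(n)}=\aco\{x^n:x\in B\},\qquad V^+=V\oplus\C,\qquad B^+=B\times\{t\in\C:|t|\le1\},
\]
and we identify $V$ with $V\oplus\{0\}$. A \emph{ball} in a finite-dimensional space is the closed unit ball of some norm.
\end{notation}

A \emph{configuration} consists of a finite-dimensional space $V$, vectors $e_1,e_2\in V$ with biorthogonal functionals $\varphi_1,\varphi_2$, and a symmetric $n$-linear map $L$ from $V^n$ into a finite-dimensional normed space $W$. We require $L$ to vanish whenever one of its arguments is $e_1$ or $e_2$. Put $Q(x)=L(x,\dots,x)$ and
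\[
\rho_j(x)=1-|\varphi_j(x)|,\qquad \rho(x)=1-|\varphi_1(x)|-|\varphi_2(x)|.
\]
A ball $B\subset V$ is \emph{admissible} if $e_1,e_2\in B$, $\rho\ge0$ on $B$ and, for all $a,b,g_1,\dots,g_n\in B$,
\begin{align}
\|L(g_1,\dots,g_n)\|&\le1,\label{A0}\\
\|L(a,g_2,\dots,g_n)\|+\|L(b,g_2,\dots,g_n)\|&\le1+2\rho_1(a)+2\rho_2(b),\label{A1}\\
\|L(a,b,g_3,\dots,g_n)\|&\le\rho_1(a)+\rho_2(b)+\kappa\sum_{j=3}^n\rho(g_j).\label{A2}
\end{align}
In each inequality, the left side minus the right side is convex and $\T$-invariant in every variable separately, and so is $-\rho$. Hence the inequalities pass from a set to its absolutely convex hull.

For an admissible ball $B$, let $N(B)$ be the compact set of all $y\in B$ such that $\varphi_1(y)=\varphi_2(y)=0$ and
\[
y+t_1e_1\in B,\quad y+t_2e_2\in B\quad\text{for some scalars with }|t_1|,|t_2|\ge1-\tau.
\]

\begin{lem}\label{lem:enlarge}
If $B$ is admissible, then so is $\aco(B\cup\lambda N(B))$.
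\end{lem}

\begin{proof}
Let $y\in N(B)$ and $a_j=y+t_je_j$. Then $\rho_j(a_j)\le\tau$, and $y$ can be replaced by $a_j$ in any argument of $L$. Thus \eqref{A1} and \eqref{A2} give, for $x,g_2,\dots,g_n\in B$ and $i=1,2$,
\begin{align}
\|L(y,g_2,\dots,g_n)\|&\le\tfrac12+2\tau\le\tfrac58,\label{eq:half}\\
\|L(x,y,g_3,\dots,g_n)\|&\le\rho_i(x)+\tau+\kappa\sum_{j=3}^n\rho(g_j).\label{eq:cross}
\end{align}
We claim that, if all variables are in $B$ and at least one is in $N(B)$, then in each of \eqref{A0}--\eqref{A2} the right side exceeds the left side by at least $\tau$.

For \eqref{A0}, this follows from \eqref{eq:half}. In \eqref{A1}, if $a$ or $b$ is in $N(B)$, the right side is at least $3$ and the left side is at most $2$. If some $g_j$ is in $N(B)$, then by \eqref{eq:cross} the left side is at most
\[
\rho_1(a)+\rho_2(b)+2\tau+2\kappa(n-2)\le\rho_1(a)+\rho_2(b)+\tfrac12.
\]
In \eqref{A2}, if $a$ or $b$ is in $N(B)$, the right side is at least $1$ and \eqref{eq:half} applies. Otherwise we may assume that $g_3\in N(B)$, and \eqref{eq:cross} bounds the left side by
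\[
\rho_1(a)+\tau+\kappa\rho(b)+\kappa\sum_{j=4}^n\rho(g_j).
\]
Since $\kappa\rho(b)\le\rho_2(b)$ and $\kappa\rho(g_3)=2\tau$, the claim follows.

Now multiply some of the variables lying in $N(B)$ by $\lambda$. The values of $\rho,\rho_1,\rho_2$ do not change, and each left side increases by at most $2(\lambda^n-1)\le\tau$. So all the inequalities hold on $B\cup\lambda N(B)$.
\end{proof}

The second operation uses independent random roots of unity, that is, the generalized Rademacher functions of Aron and Globevnik \cite{AG}. Spreading a prescribed value of a polynomial over many coordinates is also familiar from the study of symmetric polynomials on $\ell_p$ \cite{AAGZ}.

\begin{lem}\label{lem:extend}
Let $B\subset V$ be an admissible ball and let $\eta>0$. The configuration extends to a finite-dimensional space $\widetilde V\supset V$, with the same $e_1,e_2$ and $W$, in such a way that there are an admissible ball $\widetilde B\supset B$ in $\widetilde V$ and a linear map $D:W\to\Sym\widetilde V$ satisfying
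\begin{align}
\langle f\circ Q,Dw\rangle&=f(w)&&(f\in W',\ w\in W),\label{eq:D1}\\
(x,t)^n+D\big(w-Q(x)\big)&\in(1+\eta)(\widetilde B^+)^{(n)}&&\big((x,t)\in B^+,\ w\in B_W\big).\label{eq:D2}
\end{align}
\end{lem}

\begin{proof}
Let $0<\varepsilon<1$. Let $\Sigma$ be the product of a finite $\varepsilon$-net in $B$ containing $0$ and a finite $\varepsilon$-net in $B_W$, each for the corresponding norm. Write its elements as $\sigma=(x_\sigma,w_\sigma)$. Fix a basis $\xi_1,\dots,\xi_s$ of $W$ formed by unit vectors, and choose scalars with
\[
w_\sigma-Q(x_\sigma)=\sum_{p=1}^sc_{\sigma,p}^n\,\xi_p.
\]
Let $c\ge1$ be a bound for all $|c_{\sigma,p}|$.

For a large integer $M$, put $\widetilde V=V\oplus\C^{sM}$. Denote the new basis vectors by $u_{p,i}$ ($p\le s$, $i\le M$), the corresponding coordinates of $z\in\widetilde V$ by $z(p,i)$, and the projection onto $V$ by $\pi$. Extend $\varphi_j$ as $\varphi_j\circ\pi$, and extend $L$ by
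\begin{gather*}
L(z_1,\dots,z_n)=L(\pi z_1,\dots,\pi z_n)+\Lambda(z_1,\dots,z_n),\\
\Lambda(z_1,\dots,z_n)=\frac1M\sum_{p,i}z_1(p,i)\cdots z_n(p,i)\,\xi_p.
\end{gather*}
Define $D\xi_p=\sum_iu_{p,i}^n$. Since $Q(u_{p,i})=\xi_p/M$, we have \eqref{eq:D1}.

\emph{First step: the new points.} Let $K=M^{2n+1}$. Take independent random variables $\omega_{\sigma,r,p,i}$, uniformly distributed on the $n$-th roots of unity, and set
\[
y_{\sigma,r}=x_\sigma+\sum_{p,i}c_{\sigma,p}\,\omega_{\sigma,r,p,i}\,u_{p,i}\qquad(\sigma\in\Sigma,\ 1\le r\le K).
\]
Then $Q(y_{\sigma,r})=w_\sigma$. Let $\Gamma$ be the indexed family of all $y_{\sigma,r}$ and all $u_{p,i}$. Call an $n$-tuple \emph{diagonal} if all its entries are $y_{\sigma,r}$ with one and the same index $(\sigma,r)$. We claim that, for large $M$, some outcome has the following two properties.
\begin{enumerate}
\item[(i)] $\|\Lambda(g_1,\dots,g_n)\|\le\varepsilon$ for every non-diagonal tuple from $\Gamma$.
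\item[(ii)] For all $\sigma\in\Sigma$ and $t\in\C$, the tensor
\[
\frac1K\sum_{r=1}^K(y_{\sigma,r},t)^n-(x_\sigma,t)^n-D\big(w_\sigma-Q(x_\sigma)\big)
\]
is a linear combination of $n$-fold tensor products of the vectors $(x_\sigma,t)$ and $u_{p,i}$, with coefficients whose moduli add up to at most $\varepsilon$.
\end{enumerate}

For (i), if some entry is a $u_{p,i}$, then the norm of $\Lambda$ at the tuple is at most $c^{n-1}/M$. Otherwise $g_j=y_{\sigma_j,r_j}$ for every $j$, and some index occurs between $1$ and $n-1$ times. For fixed $p$, the $M$ variables $\prod_j\omega_{\sigma_j,r_j,p,i}$ are then independent, unimodular and centred. By Hoeffding's inequality \cite{Hoe}, applied to real and imaginary parts, their average has modulus greater than $\varepsilon/(sc^n)$ with probability at most $4\exp(-\varepsilon^2M/(4s^2c^{2n}))$. There are at most $s(|\Sigma|K)^n$ such averages, a number polynomial in $M$. Hence the probability of (i) tends to one.

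For (ii), expand $(y_{\sigma,r},t)^n$ into $(1+sM)^n$ tensor products of the indicated vectors. The coefficients do not depend on $t$ and have modulus at most $c^n$. A coefficient has expectation zero unless the same vector is chosen in all $n$ factors. The expectation of $(y_{\sigma,r},t)^n$ is therefore
\[
(x_\sigma,t)^n+\sum_{p,i}c_{\sigma,p}^n\,u_{p,i}^n=(x_\sigma,t)^n+D\big(w_\sigma-Q(x_\sigma)\big).
\]
So each coefficient in (ii) is an average of $K$ independent centred variables of variance at most $c^{2n}$. The expected sum of all their moduli, over all $\sigma$, is at most $|\Sigma|(1+sM)^nc^nK^{-1/2}$, which tends to zero. This proves the claim.

We fix such an outcome, put $\theta=1/(1+\varepsilon)$ and define $\widetilde B=\aco(B\cup\theta\Gamma)$. This is a ball in $\widetilde V$.

\emph{Second step: admissibility.} We have $\pi(B\cup\Gamma)\subset B$, so $\rho\ge0$ on $\widetilde B$. For a tuple from the disjoint union of $B$ and $\Gamma$, let $L^\circ$ be $w_\sigma$ if the tuple is diagonal with entries $y_{\sigma,r}$, and $L(\pi g_1,\dots,\pi g_n)$ otherwise. By (i), $L$ and $L^\circ$ differ by at most $\varepsilon$. They coincide if some entry is in $B$.

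Let us check \eqref{A0}--\eqref{A2} for $L^\circ$ on $B\cup\Gamma$. If no diagonal tuple occurs, they follow from the admissibility of $B$. Suppose that a diagonal tuple with entries $y_{\sigma,r}$ occurs, and write $x=x_\sigma$. Then \eqref{A0} is clear. Since $\rho_1(x)+\rho_2(x)\ge1$, we get \eqref{A2}, and also \eqref{A1} when both of its tuples are diagonal. If only the first tuple of \eqref{A1} is diagonal, its first term is at most $1$. By \eqref{A2} for $B$, its second term is
\[
\|L(x,\pi b,x,\dots,x)\|\le\rho_1(x)+\rho_2(b)+\kappa(n-2)\rho(x)\le2\rho_1(a)+2\rho_2(b),
\]
as required. The remaining case is symmetric.

To pass to $L$ and $B\cup\theta\Gamma$, rewrite the three inequalities as
\begin{gather*}
\big[\|L(g_1,\dots,g_n)\|\big]\le1,\\
\big[\|L(a,g_2,\dots,g_n)\|+2|\varphi_1(a)|\big]+\big[\|L(b,g_2,\dots,g_n)\|+2|\varphi_2(b)|\big]\le5,\\
\Big[\|L(a,b,g_3,\dots,g_n)\|+|\varphi_1(a)|+|\varphi_2(b)|+\kappa\sum_{j=3}^n\big(1-\rho(g_j)\big)\Big]\le2+\kappa(n-2).
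\end{gather*}
Let $v$ be the value of one bracket, computed with $L^\circ$ on $B\cup\Gamma$. Replace $L^\circ$ by $L$ and multiply the variables from $\Gamma$ by $\theta$. If some variable of the bracket is in $B$, its new value is at most $v$. Otherwise it is at most $\theta(v+\varepsilon)\le\max\{v,1\}$. This preserves the first and third inequalities. It also preserves the second, because there $v\le3$ for both brackets. Hence $\widetilde B$ is admissible.

\emph{Third step: the estimate for $D$.} Endow $\Sym\widetilde V^+$ with the norm whose ball is $(\widetilde B^+)^{(n)}$. The dual norm is the supremum over $\widetilde B^+$. For $|t|\le1$, all the vectors in (ii) lie in $(1+\varepsilon)\widetilde B^+$. By (ii) and the polarization inequality,
\[
\big\|(x_\sigma,t)^n+D\big(w_\sigma-Q(x_\sigma)\big)\big\|\le\beta:=(1+\varepsilon)^n(1+e^n\varepsilon).
\]
Taking $x_\sigma=0$ and $t=0$, we deduce that $\|D\|\le\beta/(1-\varepsilon)$. Given $(x,t)\in B^+$ and $w\in B_W$, choose $\sigma$ with $x-x_\sigma\in\varepsilon B$ and $\|w-w_\sigma\|\le\varepsilon$. Then $\|(x,t)^n-(x_\sigma,t)^n\|\le ne^n\varepsilon$ and, by \eqref{A0}, $\|Q(x)-Q(x_\sigma)\|\le n\varepsilon$. So the tensor in \eqref{eq:D2} has norm at most
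\[
\beta+ne^n\varepsilon+\frac{(n+1)\varepsilon\beta}{1-\varepsilon}.
\]
This depends only on $n$ and $\varepsilon$, and it is at most $1+\eta$ if $\varepsilon$ was chosen small enough.
\end{proof}

We can now carry out the construction.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We define increasing finite-dimensional spaces $V_k$ and increasing balls $B_k\subset V_k$. To each of them we attach the space $W_k$ with unit ball $C_k$ given by the $k$-fold Cartesian products
\[
W_k=\big(\Sym V_k\oplus\Sym V_k^+\big)^k,\qquad C_k=\big(B_k^{(n)}\times(B_k^+)^{(n)}\big)^k.
\]
Adding a zero coordinate, we have $W_k\subset W_{k+1}$ and $C_k\subset C_{k+1}$.

Start with $V_1=\C^2$, its canonical basis $e_1,e_2$, the ball $B_1$ of $\ell_1^2$, and $L=0$. Suppose that $B_k$ is admissible for a configuration on $V_k$ with values in $W_k$. Lemma \ref{lem:extend}, with $\eta=1/k$, provides an extension to a space $V_{k+1}$, a ball $\widetilde B_k$ and a map $D_k:W_k\to\Sym V_{k+1}$. Put
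\[
B_{k+1}=\aco\big(\widetilde B_k\cup\lambda N(\widetilde B_k)\big).
\]
This ball is admissible by Lemma \ref{lem:enlarge}. It remains so when $L$ is regarded as taking values in $W_{k+1}$, because the inclusion $W_k\subset W_{k+1}$ is contractive. The induction can therefore continue.

Let $V,B,W,C$ be the unions of the respective sequences. The gauge of $B$ is a seminorm on $V$, and we let $X$ be the completion of the quotient of $V$ by its kernel. Then $X$ is separable. The space $\PP({}^nX)$ consists of the $n$-homogeneous polynomials on $V$ which are bounded on $B$, with the supremum norm. For $Y=X\oplus_\infty\C$, the same holds with $V^+$ and $B^+$.

Let $Z$ be the space of linear functionals on $W$ which are bounded on $C$, again with the supremum norm. Since $C$ is the set of finitely supported sequences in $B^{(n)}\times(B^+)^{(n)}$, we have
\begin{equation}\label{eq:Z}
Z\cong\ell_1\big(\PP({}^nX)\big)\oplus_1\ell_1\big(\PP({}^nY)\big).
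\end{equation}

\emph{The spaces of polynomials are isometric.} Fix a free ultrafilter $\mathcal U$ on $\N$. Define $\Phi:\PP({}^nY)\to Z$ and $J:Z\to\PP({}^nY)$ by
\[
(\Phi P)(w)=\lim_{k,\mathcal U}\langle P,D_kw\rangle,\qquad (Jf)(x,t)=f(Q(x)).
\]
The first map is well defined and contractive by \eqref{eq:D2} with $(x,t)=0$. The second is contractive because $Q(B)\subset C$. By \eqref{eq:D1}, $\Phi J$ is the identity of $Z$. Passing to the limit in \eqref{eq:D2}, we obtain
\[
\big|P(x,t)-(J\Phi P)(x,t)+(\Phi P)(w)\big|\le\|P\|\qquad\big((x,t)\in B^+,\ w\in C\big).
\]
Here $(x,t)$ and $w$ vary independently and $C$ is balanced. Hence
\[
\|P-J\Phi P\|+\|\Phi P\|\le\|P\|,
\]
and the reverse inequality follows from $\|J\|\le1$. So $P\mapsto(P-J\Phi P,\Phi P)$ is an isometry of $\PP({}^nY)$ onto $\ker\Phi\oplus_1Z$. The space $\PP({}^nX)$ is the subspace of polynomials which do not depend on $t$. It contains $J(Z)$, so it is mapped onto $(\PP({}^nX)\cap\ker\Phi)\oplus_1Z$.

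We now use Pe\l czy\'nski's decomposition method \cite{Pel}. Let $\PP$ be either $\PP({}^nX)$ or $\PP({}^nY)$, and write $\PP\cong N\oplus_1Z$. Then $\ell_1(\PP)\cong\ell_1(N)\oplus_1\ell_1(Z)\cong N\oplus_1\ell_1(\PP)$. By \eqref{eq:Z}, $Z\cong\ell_1(\PP)\oplus_1Z$. Therefore
\[
\PP\cong N\oplus_1\ell_1(\PP)\oplus_1Z\cong\ell_1(\PP)\oplus_1Z\cong Z.
\]
In particular, $\PP({}^nX)\cong\PP({}^nY)$.

\emph{The duals are not isometric.} Since $Y'=X'\oplus_1\C$, it is enough to exclude a decomposition $X'=\C f\oplus_1H$ with $\|f\|=1$. Assume that there is one, and define the unit vector $z\in X''$ by $z(f)=1$ and $z|_H=0$. Evaluating on $f$ and on $H$, we see that
\begin{equation}\label{eq:M}
\|x+(\alpha-f(x))z\|\le1\qquad(x\in B_X,\ |\alpha|\le1).
\end{equation}

The functionals $\varphi_1,\varphi_2$ define a contraction from $X$ to $\ell_1^2$. Choose $x=s_1e_1+s_2e_2\in\ker f$ with $|s_1|+|s_2|=1$. By \eqref{eq:M},
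\[
|s_1+\alpha z(\varphi_1)|+|s_2+\alpha z(\varphi_2)|\le1\qquad(|\alpha|\le1).
\]
All unit vectors of $\ell_1^2$ are complex extreme, so $z(\varphi_1)=z(\varphi_2)=0$. Next choose $\gamma_j\in\T$ with $f(\gamma_je_j)=-|f(e_j)|$. Taking $x=\gamma_je_j$ and $\alpha=1-|f(e_j)|$ in \eqref{eq:M}, we get $\|z+\gamma_je_j\|\le1$ for $j=1,2$.

Let $\varepsilon>0$ satisfy $1/(1+\varepsilon)\ge1-\tau$ and $\lambda(1-\varepsilon)>1+\varepsilon$. The principle of local reflexivity \cite{JRZ} gives an operator of norm less than $1+\varepsilon$ from the span of $e_1,e_2,z$ into $X$, which fixes $e_1,e_2$ and preserves the action of $f,\varphi_1,\varphi_2$. We approximate the image of $z$ by an element of $V$ and subtract small multiples of $e_1,e_2$. This yields $y_0\in V$ such that
\[
\varphi_j(y_0)=0,\quad|f(y_0)|>1-\varepsilon,\quad\|y_0\|<1+\varepsilon,\quad\|y_0+\gamma_je_j\|<1+\varepsilon\qquad(j=1,2).
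\]
Put $y=y_0/(1+\varepsilon)$. For large $k$, the ball $B_k$ contains $y$ and both vectors $y+\gamma_je_j/(1+\varepsilon)$. Thus $y\in N(\widetilde B_k)$, and so $\lambda y\in B_{k+1}$. But $|f(\lambda y)|>1=\|f\|$, a contradiction.
\end{proof}

By Theorem \ref{thm:approx}, the spaces $\PP_A({}^nX)$ and $\PP_A({}^nY)$ in this example are not isometric. So the norm of $\PP({}^nE)$ does not determine, in general, which of its elements are approximable. We do not know whether the duals in Theorem \ref{thm:counter} can be made non-isomorphic, nor whether Theorem \ref{thm:full} holds for all spaces with the Radon--Nikod\'ym property.

\begin{thebibliography}{99}

\bibitem{AAGZ} R. Alencar, R. Aron, P. Galindo and A. Zagorodnyuk, Algebras of symmetric holomorphic functions on $\ell_p$, \textit{Bull. London Math. Soc.} 35 (2003), 55--64.

\bibitem{AK} R. F. Arens and J. L. Kelley, Characterizations of the space of continuous functions over a compact Hausdorff space, \textit{Trans. Amer. Math. Soc.} 62 (1947), 499--508.

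\bibitem{AB} R. M. Aron and P. D. Berner, A Hahn--Banach extension theorem for analytic mappings, \textit{Bull. Soc. Math. France} 106 (1978), 3--24.

\bibitem{AG} R. M. Aron and J. Globevnik, Analytic functions on $c_0$, \textit{Rev. Mat. Univ. Complut. Madrid} 2 (1989), suppl., 27--33.

\bibitem{AHV} R. M. Aron, C. Herv\'es and M. Valdivia, Weakly continuous mappings on Banach spaces, \textit{J. Funct. Anal.} 52 (1983), 189--204.

\bibitem{Ban} S. Banach, \textit{Th\'eorie des op\'erations lin\'eaires}, Warsaw, 1932.

\bibitem{BL05} C. Boyd and S. Lassalle, Isometries between spaces of homogeneous polynomials, \textit{J. Funct. Anal.} 224 (2005), 281--295.

\bibitem{BL08} C. Boyd and S. Lassalle, Decomposable symmetric mappings between infinite-dimensional spaces, \textit{Ark. Mat.} 46 (2008), 7--29.

\bibitem{BR} C. Boyd and R. A. Ryan, Geometric theory of spaces of integral polynomials and symmetric tensor products, \textit{J. Funct. Anal.} 179 (2001), 18--42.

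\bibitem{CCG} F. Cabello S\'anchez, J. M. F. Castillo and R. Garc\'ia, Polynomials on dual-isomorphic spaces, \textit{Ark. Mat.} 38 (2000), 37--44.

\bibitem{CD} D. Carando and V. Dimant, Duality in spaces of nuclear and integral polynomials, \textit{J. Math. Anal. Appl.} 241 (2000), 107--121.

\bibitem{CDR} D. Carando, V. Dimant and J. T. Rodr\'iguez, New insights into Gleason parts for an algebra of holomorphic functions, arXiv preprint, 2025.

\bibitem{CLS} Y. S. Choi, H. J. Lee and H. G. Song, Bishop's theorem and differentiability of a subspace of $C_b(K)$, \textit{Israel J. Math.} 180 (2010), 93--118.

\bibitem{DD} J. C. D\'iaz and S. Dineen, Polynomials on stable spaces, \textit{Ark. Mat.} 36 (1998), 87--96.

\bibitem{DGG} V. Dimant, D. Galicer and R. Garc\'ia, Geometry of integral polynomials, $M$-ideals and unique norm preserving extensions, \textit{J. Funct. Anal.} 262 (2012), 1987--2012.

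\bibitem{Din99} S. Dineen, \textit{Complex analysis on infinite dimensional spaces}, Springer, London, 1999.

\bibitem{Din03} S. Dineen, Extreme integral polynomials on a complex Banach space, \textit{Math. Scand.} 92 (2003), 129--140.

\bibitem{Flo} K. Floret, Natural norms on symmetric tensor products of normed spaces, \textit{Note Mat.} 17 (1997), 153--188.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, On bases, finite dimensional decompositions and weaker structures in Banach spaces, \textit{Israel J. Math.} 9 (1971), 488--506.

\bibitem{LZ} S. Lassalle and I. Zalduendo, To what extent does the dual Banach space $E'$ determine the polynomials over $E$?, \textit{Ark. Mat.} 38 (2000), 343--354.

\bibitem{Pel} A. Pe\l czy\'nski, Projections in certain Banach spaces, \textit{Studia Math.} 19 (1960), 209--228.

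\bibitem{Ste} C. Stegall, Optimization of functions on certain subsets of Banach spaces, \textit{Math. Ann.} 236 (1978), 171--176.

\bibitem{Sto} M. H. Stone, Applications of the theory of Boolean rings to general topology, \textit{Trans. Amer. Math. Soc.} 41 (1937), 375--481.

\end{thebibliography}

\end{document}
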